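\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,parskip,hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\title{The radicality threshold of diagonal Specht ideals}
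\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The diagonal Specht ideal $I_\lambda$ is generated by the $\lambda$-isotypic component of the polynomial ring in $m$ sets of $n$ variables. Escofet, Riener and Verdure conjectured that it is radical whenever $\lambda$ is a hook. We prove that, for a hook, it is radical if and only if $m\leq2$ or $\len(\lambda)\leq5$. In particular, the alternating polynomials generate the ideal of the big diagonal in $(\C^m)^n$ if and only if $m\leq2$ or $n\leq5$. For a non-hook partition outside four explicit families, we show that $I_\lambda$ is not radical for any $m\geq3$. For $m\geq5$ we obtain a complete classification: $I_\lambda$ is radical exactly when $\lambda$ is a hook with at most five rows.
\end{abstract}
\maketitle

\section{Introduction}

The irreducible representation of $S_n$ indexed by $\lambda\vdash n$ is realized in $\C[x_1,\dots,x_n]$ by products of Vandermonde determinants. The ideal generated by these products, the Specht ideal, is always radical \cite{MOY}. In two sets of variables, a theorem of Haiman \cite{H1} gives the analogous statement for the sign representation: every polynomial that vanishes when two of $n$ points in the plane coincide lies in the ideal generated by the alternating polynomials. This paper studies how far radicality extends to other representations and to more sets of variables.

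\paragraph{\bf Diagonal Specht ideals}
Let $\cR_{m,n}$ be the ring of polynomial functions of $n$ points $x_1,\dots,x_n\in\C^m$, with $S_n$ permuting the points. Escofet, Riener and Verdure \cite{ERV} define $I_\lambda\subseteq\cR_{m,n}$ as the ideal generated by the $\lambda$-isotypic component. They show that there is a \emph{radicality threshold} $m(\lambda)\in\{2,\dots,n\}\cup\{\infty\}$ such that $I_\lambda$ is radical precisely for $m<m(\lambda)$. They prove that $m(\lambda)=\infty$ for hooks of length at most three, verify the same by computer for $(1^4)$ and $(2,1^3)$, and conjecture it for all hooks \cite[Conjecture~5.21]{ERV}. For non-hooks they prove $m(\lambda)\leq\len(\lambda)$.

\paragraph{\bf Main results}
We determine the threshold of every hook.

\begin{mainthm}[Theorems~\ref{thm:plane} and~\ref{thm:five}, Proposition~\ref{prop:six}]\label{A}
Let $\lambda\vdash n$ be a hook. Then $I_\lambda\subseteq\cR_{m,n}$ is radical if and only if $m\leq2$ or $\len(\lambda)\leq5$. Thus $m(\lambda)=\infty$ if $\len(\lambda)\leq5$, and $m(\lambda)=3$ otherwise.
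\end{mainthm}

\noindent So the conjecture is true in two sets of variables and false in three. The smallest counterexample is explicit. For points of $\C^3$, let $[abcd]$ be the determinant of the $4\times4$ matrix with columns $(1,x_a),(1,x_b),(1,x_c),(1,x_d)$. Then
\begin{equation}\label{eq:f}
f:=[1234]\,[1256]\,[3456]
\end{equation}
vanishes whenever two of the six points coincide, but it is not in the ideal generated by the alternating polynomials.

For non-hooks we replace the bound $\len(\lambda)$ by an absolute constant. Let $e_c(\lambda)$ denote the number of parts of $\lambda$ equal to $c$.

\begin{mainthm}[Corollary~\ref{cor:mult}, Theorem~\ref{thm:nonhook}]\label{B}
Let $\lambda$ be a partition that is not a hook. Then $m(\lambda)\leq2+e_c(\lambda)$ for all $1\leq c<\lambda_2$. Moreover $m(\lambda)\leq3$, with the possible exception of
\[
(a,2,1,1),\quad(a,2,2,1,1),\quad(a,2,1,1,1),\quad(a,2,2,1,1,1)\qquad(a\geq2).
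\]
The threshold is at most $4$ in the first two families and at most $5$ in the last two.
\end{mainthm}

\noindent By \cite[Theorem~5.6]{ERV}, radicality for all $m$ can be tested at $m=n$. Theorems~\ref{A} and~\ref{B} show that it can be tested at $m=5$, and they give the outcome of the test.

\begin{mainthm}\label{C}
Let $\lambda\vdash n$ and $m\geq5$. Then $I_\lambda\subseteq\cR_{m,n}$ is radical if and only if $\lambda$ is a hook with at most five rows.
\end{mainthm}

\noindent We do not determine $m(\lambda)$ for every non-hook. What remains is part of the case $m=2$, the four families above for $m=3$, and the last two of them for $m=4$.

\paragraph{\bf Methods}
The zero set of a hook ideal consists of the configurations with at most $r=\len(\lambda)-1$ distinct points. Its coordinate ring embeds in the invariant ring of a polygraph, and we show that the quotient is filtered by the same coordinate rings for smaller $r$. For $m=2$, an induction on $r$ and Haiman's vanishing theorem \cite{H2} then bound the number of points involved in a generator of the radical. For hooks of length five the same filtration is combined with Bott's theorem on $\mathbb P^2$ and with the invariant theory of algebras of dimension four. The negative results follow from degree and parity arguments. No computer calculation is used.

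\paragraph{\bf Related work}
Agostini and Park \cite{AP} apply Haiman's theorem to secant varieties and record its analogue in higher dimension as open in general. Ercan \cite{Er} recently disproved Haiman's normality and polygraph conjectures for every $m\geq3$. He also showed that sufficiently high powers of $I_{(1^n)}$ are not integrally closed when $n\geq96$ for $m=3$, $n\geq20$ for $m=4$, and $n\geq10$ for $m\geq5$. Those statements concern high powers, while Theorem~\ref{A} concerns the ideal itself.

The planar half of Theorem~\ref{A} is a multilinear analogue of two results on sufficiently positive surfaces. The ideals of their secant varieties are generated in the lowest possible degree (Choi, Lacini, Park and Sheridan \cite{CLPS}), and in fact by minors \cite{AP}. The use of the tautological kernel bundle on the Hilbert scheme goes back to this line of work. The complex of Definition~\ref{def:system} is a variant of the one computing FI-homology \cite{CE}. Lemma~\ref{lem:P23} uses the Kempf--Weyman method \cite{W}, and Lemma~\ref{lem:P4} follows the approach of Procesi and Razmyslov to trace identities (see \cite{Pr}).

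\paragraph{\bf Outline}
Section~\ref{sec:prelim} describes hook ideals by determinants. Section~\ref{sec:rad} proves the positive part of Theorem~\ref{A}. Section~\ref{sec:nonrad} proves the negative results, and Section~\ref{sec:open} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Alternants}
Put $W=\langle t_1,\dots,t_m\rangle$ and $A=\Sym W=\C[t_1,\dots,t_m]$, and let $A_+$ be the ideal of the origin. For a finite set $U\subseteq\N$, let $\cR_U=A^{\otimes U}$ be the ring of polynomial functions of points $x_i=(x_{1,i},\dots,x_{m,i})$, $i\in U$. Thus $\cR_{m,n}=\cR_{[n]}$. For $S=\{s_1<\dots<s_k\}$ and $a_1,\dots,a_k\in A$, the corresponding \emph{alternant} is
\[
\Delta_S(a_1,\dots,a_k):=\det\bigl(a_i(x_{s_j})\bigr)_{i,j}.
\]
We write $J_S$ for the ideal generated by the alternants on $S$; it is the unit ideal if $|S|\leq1$.

\begin{definition}
For $k\geq1$, let $J_k(U)\subseteq\cR_U$ be the sum of the $J_S$ with $S\subseteq U$ and $|S|=k$. Let $N_k(U)\subseteq\cR_U$ be the vanishing ideal of the configurations with fewer than $k$ distinct points. We write $N_k=J_k$ if $N_k(U)=J_k(U)$ for all $U$.
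\end{definition}

Clearly $J_{k+1}(U)\subseteq J_k(U)\subseteq N_k(U)$, and $N_k(U)=0$ if $|U|<k$. We use the following facts from \cite{ERV}, where $\varepsilon_T$ denotes the Young symmetrizer of a tableau $T$.
\begin{itemize}
\item[(F1)] The $\lambda$-isotypic component is spanned by the $\varepsilon_T(p)$, with $T$ of shape $\lambda$ and $p$ a monomial (Propositions~3.1 and~3.9). So it lies in the span of the products $\prod_C\Delta_C$ of alternants of monomials, where $C$ runs over the columns of such a $T$. For monomials $u_1,u_2,\ldots\in A$, it contains $\prod_C\Delta_C(u_1,\dots,u_{|C|})$.
\item[(F2)] The zero set of $I_\lambda$ consists of the configurations whose multiplicities form a partition $\mu\not\trianglelefteq\lambda$ (Theorem~4.8). At such a configuration, every tableau of shape $\lambda$ has two entries $i,j$ in one column with $x_i=x_j$ (Lemma~4.6). In particular, $I_\mu\subseteq\rad(I_\lambda)$ for $\mu\trianglelefteq\lambda$.
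\item[(F3)] If $I_\lambda$ is radical for some $m$, it is radical for all smaller $m$ (Proposition~5.3).
\end{itemize}

\begin{lemma}\label{lem:hook}
If $\lambda\vdash n$ is a hook of length $k$, then $I_\lambda=J_k([n])$ and $\rad(I_\lambda)=N_k([n])$.
\end{lemma}
\begin{proof}
By (F1), $I_\lambda\subseteq J_k([n])$ and $\Delta_S(1,a_2,\dots,a_k)\in I_\lambda$. Consider the determinant of $1,a_1,\dots,a_k$ evaluated at $x_{s_1},x_{s_1},x_{s_2},\dots,x_{s_k}$. It is zero, and expansion along its first column gives
\[
\Delta_S(a_1,\dots,a_k)=\sum_i\pm\,a_i(x_{s_1})\,\Delta_S(1,a_1,\dots,\widehat{a_i},\dots,a_k)\in I_\lambda .
\]
The second equality holds because $A$ interpolates arbitrary values at distinct points.
\end{proof}

\subsection{Dependence on the number of sets of variables}
Let $D_j\subseteq J_{j+1}([n])$ be the ideal generated by the alternants $\Delta_S(1,t_{r_1},\dots,t_{r_j})$.

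\begin{lemma}\label{lem:reduce}
Suppose that $N_k=J_k$ holds in $j-1$ sets of variables. Then for all $m\geq j$,
\[
N_k([n])=J_k([n])+\bigl(N_k([n])\cap D_j\bigr).
\]
If moreover $k\leq j+1$, then $N_k=J_k$ for every $m$.
\end{lemma}
\begin{proof}
Let $\cR^0\cong\Sym(W\otimes\C^{n-1})$ be the subring generated by the entries of the matrix with columns $x_2-x_1,\dots,x_n-x_1$. By translation invariance, $N_k([n])$ is generated by $N_k([n])\cap\cR^0$. This is a $\GL_m$-module, and $J_k([n])$ and $D_j$ are $\GL_m$-stable. So it suffices to consider a highest weight vector $g\in N_k([n])\cap\cR^0$, of weight $\nu$.

If $\len(\nu)<j$, then $g$ involves only the first $j-1$ sets of variables, and $g\in J_k([n])$ by hypothesis. Otherwise $g$ is a linear combination of products of minors of the matrix, each product having a factor of size $\len(\nu)\geq j$ (see \cite[\S8]{F}). Then $g\in D_j$. The last claim follows from $D_j\subseteq J_{j+1}([n])$ and (F3).
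\end{proof}

\subsection{Hilbert schemes and polygraphs}
For $r\geq0$ and a finite set $U$, the \emph{polygraph} is the reduced variety
\[
Z_r(U):=\bigl\{(y_1,\dots,y_r;(x_i)_{i\in U})\ \big|\ x_i\in\{y_1,\dots,y_r\}\text{ for all }i\in U\bigr\}\subseteq(\C^m)^r\times(\C^m)^U.
\]
Let $P_r(U):=\C[Z_r(U)]^{S_r}$, where $S_r$ permutes the $y_j$. Let $B$ be the tautological bundle on $\Hilb^r(\C^m)$, a rank $r$ quotient of $A\otimes\cO$.

\begin{thm}[Haiman]\label{thm:haiman}
Let $m=2$.
\begin{enumerate}
\item $N_k([k])=J_k([k])$ for all $k$ \cite[Corollary~3.8.3]{H1}.
\item On $\Hilb^r(\C^2)$ we have $H^i(B^{\otimes U})=0$ for $i>0$, and the natural map from $(A^{\otimes r})^{S_r}\otimes\cR_U$ induces an isomorphism $P_r(U)\cong H^0(B^{\otimes U})$. This is the $S_r$-invariant part of \cite[Theorem~2.1]{H2}.
\end{enumerate}
\end{thm}

We need two further facts. The fibres of the Hilbert--Chow morphism $\Hilb^r(\C^2)\to(\C^2)^r/S_r$ have dimension at most $r-1$ \cite{Br}. The scheme $\Hilb^4(\C^3)$ is reduced and irreducible \cite{K}; see also \cite{HMS}.

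\section{Radicality for hook partitions}\label{sec:rad}

\subsection{A complex that detects generators}

\begin{definition}\label{def:system}
A \emph{system} $M$ consists of an $\cR_U$-module $M(U)$ for each finite $U\subseteq\N$, together with compatible $\cR_U$-linear maps $M(U)\to M(U')$ for $U\subseteq U'$. Let $K_n(M)$ be the complex with terms
\[
K_n^q(M):=\bigoplus_{U\subseteq[n],\ |U|=q}M(U)\otimes_\C\cR_{[n]\setminus U},
\]
whose differential is the alternating sum of the maps induced by the inclusions $U\subseteq U\cup\{i\}$. Its cohomology is denoted by $H^q_n(M)$.
\end{definition}

The functor $K_n$ is exact. The group $H^n_n(M)$ is the quotient of $M([n])$ by the submodule generated by the images of the $M(U)$ with $U\subsetneq[n]$. For a vector space $Y$ and $n\geq1$, the complex $K_n(Y\otimes\cR)$ is exact, being a multiple of the augmented cochain complex of a simplex. Hence for every subsystem $M\subseteq Y\otimes\cR$,
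\begin{equation}\label{eq:gens}
H^n_n(M)\cong H^{n-1}_n\bigl((Y\otimes\cR)/M\bigr)\qquad(n\geq1).
\end{equation}
Put $Q_r:=\cR/N_{r+1}$. Induction on $n$ using \eqref{eq:gens} gives the following criterion.

\begin{lemma}\label{lem:criterion}
If $N_{r+1}([r+1])=J_{r+1}([r+1])$ and $H^{n-1}_n(Q_r)=0$ for all $n\geq r+2$, then $N_{r+1}=J_{r+1}$.
\end{lemma}

Note that $Q_0(U)=0$ for $U\neq\emptyset$, so $H^q_n(Q_0)=0$ for $q>0$.

\subsection{A filtration of the polygraph ring}
The rings $P_r(U)$ form a system. By Weyl's theorem on multisymmetric polynomials, $P_r(U)$ is generated as an $\cR_U$-algebra by the power sums $p_a:=\sum_ja(y_j)$ with $a\in A_+$. Let $F_s\subseteq P_r$ be the subsystem spanned over $\cR$ by the products of at most $s$ power sums. Then $F_0=Q_r$.

\begin{prop}\label{prop:filtration}
Suppose that $N_k=J_k$ for all $k\leq r$. Then $F_r=P_r$, and there are isomorphisms of systems
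\[
F_s/F_{s-1}\cong\Sym^s(A_+)\otimes Q_{r-s}\qquad(1\leq s\leq r).
\]
\end{prop}
\begin{proof}
Let $1\leq s\leq r+1$ and $k=r+1-s$. We determine the kernel of the surjection $\Sym^s(A_+)\otimes\cR_U\to F_s(U)/F_{s-1}(U)$.

For $a_1,\dots,a_s\in A_+$, the sum of $a_1(y_{j_1})\cdots a_s(y_{j_s})$ over distinct indices $j_1,\dots,j_s$ is a polynomial in power sums that does not depend on the number of points. It equals $p_{a_1}\cdots p_{a_s}$ plus terms with fewer factors. Given $S\subseteq U$ with $|S|=k$, let $E_S\in P_r(U)$ be obtained from this polynomial by substituting $p_a-\sum_{i\in S}a(x_i)$ for every $p_a$.

At a point of $Z_r(U)$ where the $x_i$, $i\in S$, are distinct, the substituted quantities are the power sums of the remaining $r-k=s-1$ points. So $E_S$ vanishes there. Every alternant $\Delta_S$ vanishes at all other points. Thus $\Delta_SE_S=0$, and
\[
\Delta_S\,p_{a_1}\cdots p_{a_s}\in F_{s-1}(U).
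\]
For $s=r+1$ this gives $F_{r+1}=F_r$, hence $F_r=P_r$. For $s\leq r$ it shows that the kernel contains $\Sym^s(A_+)\otimes J_k(U)=\Sym^s(A_+)\otimes N_k(U)$.

Conversely, let $\xi$ be in the kernel, and let $x$ be a configuration with at most $r-s$ distinct points. Fix $y_1,\dots,y_{r-s}$ containing these points and let the other $s$ points $y_j$ vary. This defines a map $P_r(U)\to A^{\otimes s}$, which we compose with the projection to $(A/\C)^{\otimes s}\cong A_+^{\otimes s}$. The composite kills $F_{s-1}(U)$ and sends $p_{a_1}\cdots p_{a_s}$ to $\sum_{\sigma\in S_s}a_{\sigma(1)}\otimes\dots\otimes a_{\sigma(s)}$. Hence $\xi(x)=0$ in $\Sym^s(A_+)$. So $\xi\in\Sym^s(A_+)\otimes N_k(U)$.
\end{proof}

The long exact sequences in cohomology now give:

\begin{corollary}\label{cor:step}
Suppose that $N_k=J_k$ for all $k\leq r$. If $H^q_n(P_r)=0$ and $H^{q-1}_n(Q_j)=0$ for all $j<r$, then $H^q_n(Q_r)=0$.
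\end{corollary}

\subsection{Two sets of variables}

\begin{lemma}\label{lem:Pplane}
Let $r\geq1$. If $m=2$, then $H^q_n(P_r)=0$ for $q\geq r$. If $m=1$ or $r=1$, then $H^q_n(P_r)=0$ for $q\geq1$.
\end{lemma}
\begin{proof}
In all these cases $H^0(B^{\otimes U})=P_r(U)$ and $B^{\otimes U}$ has no higher cohomology. For $m=2$ this is Theorem~\ref{thm:haiman}(2). In the other cases $\Hilb^r(\C^m)=(\C^m)^r/S_r$ is affine and integral. The algebra $B^{\otimes U}$ is locally free and generically \'etale over it, hence reduced, hence equal to $P_r(U)$.

So $K_n(P_r)$ is the complex of global sections of $[A\otimes\cO\to B]^{\otimes n}$. Since $A\otimes\cO\to B$ is a locally split surjection, this complex of sheaves is an acyclic resolution of $\mathcal K^{\otimes n}$, where $\mathcal K$ is the kernel of the surjection. Therefore
\[
H^q_n(P_r)=H^q\bigl(\Hilb^r(\C^m),\mathcal K^{\otimes n}\bigr).
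\]
The Hilbert--Chow morphism is proper with affine target. So this group vanishes when $q$ exceeds the dimension of all fibres.
\end{proof}

\begin{thm}\label{thm:plane}
For $m\leq2$, the ideal $I_\lambda$ is radical for every hook $\lambda$.
\end{thm}
\begin{proof}
By (F3) we may assume $m=2$. We show by induction on $r$ that $N_{r+1}=J_{r+1}$ and that $H^q_n(Q_r)=0$ for all $q>r$ and all $n$. This is clear for $r=0$.

For $r\geq1$, the vanishing follows from Lemma~\ref{lem:Pplane}, Corollary~\ref{cor:step} and the induction hypothesis. In particular $H^{n-1}_n(Q_r)=0$ for $n\geq r+2$. Theorem~\ref{thm:haiman}(1) and Lemma~\ref{lem:criterion} then give $N_{r+1}=J_{r+1}$. We conclude by Lemma~\ref{lem:hook}.
\end{proof}

Lemma~\ref{lem:reduce} with $j=3$ gives:

\begin{corollary}\label{cor:four}
For $k\leq4$ we have $N_k=J_k$ for every $m$.
\end{corollary}

\subsection{Hooks of length five}
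Throughout this subsection $m=3$, unless stated otherwise. We verify the two hypotheses of Lemma~\ref{lem:criterion} for $r=4$.

\begin{lemma}\label{lem:fivepoints}
$N_5([5])=J_5([5])$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:plane} and Lemma~\ref{lem:reduce}, it suffices to treat $h\in N_5([5])\cap D_3$. As $h\in D_3$, there are $g_1,\dots,g_5\in\cR_{[5]}$ such that $h$ is the determinant of the $5\times5$ matrix with columns $(1,x_i,g_i)$. On the subspace $x_i=x_j$ this determinant equals
\[
\pm(g_i-g_j)\,\Delta_{[5]\setminus\{i\}}(1,t_1,t_2,t_3),
\]
and the last factor is not identically zero there. So $g_i=g_j$ on this subspace.

Introduce a further point $z$. Regard $\cR_{[5]}[z]$ as the polynomial ring in the coordinates of $z$ and of $x_1-z,\dots,x_5-z$. Let $\mathfrak b_i$ be the monomial ideal generated by the coordinates of $x_i-z$. We have shown that $g_i-g_j\in\mathfrak b_i+\mathfrak b_j$. Hence a given monomial has the same coefficient in all those $g_i$ for which it lies outside $\mathfrak b_i$. Using these common coefficients, we obtain a polynomial $g$ with $g\equiv g_i\pmod{\mathfrak b_i}$ for all $i$.

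Write $g=\sum_\alpha h_\alpha a_\alpha(z)$ with $h_\alpha\in\cR_{[5]}$ and $a_\alpha\in A$. Then $g_i=\sum_\alpha h_\alpha a_\alpha(x_i)$, and so $h=\sum_\alpha h_\alpha\Delta_{[5]}(1,t_1,t_2,t_3,a_\alpha)\in J_5([5])$.
\end{proof}

\begin{lemma}\label{lem:P23}
We have $H^q_n(P_2)=0$ for $q\geq3$, and $H^{n-2}_n(P_3)=0$ for $n\geq6$.
\end{lemma}
\begin{proof}
Let $r\in\{2,3\}$. Define $P_r^\circ$ as $P_r$, but with the extra condition $\sum_jy_j=0$. Subtracting the centroid of the $y_j$ from all points gives $K_n(P_r)\cong A\otimes K_n(P_r^\circ)$ in any number of sets of variables. So we may work with $P_r^\circ$.

The ring $P_r^\circ(U)=P_r^\circ(U;W)$ is functorial in $W$. Restriction to the components of the polygraph embeds it naturally in a finite product of copies of $\Sym(W\otimes\C^{r-1})$. It is therefore a direct sum of Schur functors $\mathbb S_\nu W$ with $\len(\nu)\leq r-1$.

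Let $G\cong\mathbb P^2$ be the Grassmannian of quotients of $W$ of rank $r-1$, with universal quotient $\cQ$. By Bott's theorem \cite[Chapter~4]{W}, the sheaf $P_r^\circ(U;\cQ)$ has global sections $P_r^\circ(U;W)$ and no higher cohomology. Hence $H^q_n(P_r^\circ)$ is the hypercohomology of the complex on $G$ with terms
\[
\bigoplus_{|U|=q}P_r^\circ(U;\cQ)\otimes(A\otimes\cO_G)^{\otimes([n]\setminus U)},
\]
where $A\otimes\cO_G$ acts through its quotient $\Sym\cQ$.

Let $\cJ$ be the kernel of $A\otimes\cO_G\to\Sym\cQ$, and filter the complex by the number $u$ of tensor factors lying in $\cJ$. Since $\cJ$ acts by zero, the differential preserves the filtration. The $u$-th graded piece is a sum of copies of $\cJ^{\otimes u}\otimes K_{n-u}(P_r^\circ(-;\cQ))$, where the last complex is formed with $\Sym\cQ$ in place of $A$.

Let $\cH^b_{n-u}$ be the $b$-th cohomology sheaf of $K_{n-u}(P_r^\circ(-;\cQ))$. Polynomial functors are semisimple, so it is a sum of bundles $\mathbb S_\nu\cQ$, and its fibre is $H^b_{n-u}(P_r^\circ)$ computed in $r-1$ sets of variables. We conclude that $H^q_n(P_r^\circ)=0$ provided that
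\begin{equation}\label{eq:bott}
H^a\bigl(G,\cJ^{\otimes u}\otimes\cH^b_{n-u}\bigr)=0\qquad\text{for all }u\text{ and all }a+b=q .
\end{equation}
Only $a\leq2$ can contribute. By Lemma~\ref{lem:Pplane}, only $b=0$ can contribute if $r=2$, and only $b\leq2$ if $r=3$. This proves the first claim, and the second for $n\geq7$.

There remains the case $r=3$, $n=6$, $a=b=2$. Since $P_3^\circ(U)$ is generated over $\cR_U$ by $P_3^\circ(\emptyset)$, we have $\cH^2_2=0$. So we may assume $6-u\geq3$, that is, $u\leq3$. In polynomial degree zero, $K_{6-u}(P_3^\circ)$ is the augmented cochain complex of a simplex, which is exact. So only partitions $\nu\neq\emptyset$ occur in $\cH^2_{6-u}$. Finally $\cJ\cong A\otimes\cO_G(-1)$, because $\cJ$ is generated by the line bundle $\ker(W\otimes\cO_G\to\cQ)$. By Serre duality, $H^2(G,\mathbb S_\nu\cQ(-u))$ is dual to
\[
H^0\bigl(G,(\mathbb S_\nu\cQ)^*(u-3)\bigr)\subseteq H^0\bigl(G,(\mathbb S_\nu\cQ)^*\bigr),
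\]
which is zero for $\nu\neq\emptyset$ by Bott's theorem. This proves \eqref{eq:bott}.
\end{proof}

\begin{lemma}\label{lem:P4}
We have $H^{n-1}_n(P_4)=0$ for $n\geq6$.
\end{lemma}
\begin{proof}
Regard $\Sym(A_+)$ as the polynomial ring in symbols $p_b$, indexed by the monomials $b\neq1$ of $A$, and put $p_1:=4$. Let $L$ be the kernel of the surjection $\Sym(A_+)\otimes\cR\to P_4$. By \eqref{eq:gens}, it suffices to show that $L([n])$ is generated over $\cR_{[n]}$ by the $L(S)$ with $|S|\leq5$.

\emph{Step 1: algebras of dimension four.}
Let $E=\C^4$, and let $Y=\Hom(E\otimes E,E)\oplus E\oplus E^3$, with points $(\beta,e,v_1,v_2,v_3)$. Let $X\subseteq Y$ be the closed subscheme defined by the equations stating that $\beta$ is commutative and associative with unit $e$.

The $\GL(E)$-equivariant map $e:X\to E\setminus\{0\}$ is Zariski locally trivial. Its fibre is the product of $E^3$ with the scheme of algebra structures whose unit is the first basis vector. The latter is the open subscheme of $\Hilb^4(\C^3)$ on which $1,t_1,t_2,t_3$ is a basis. So $X$ is reduced and irreducible, and the algebras isomorphic to the product algebra $\C^4$ form a dense open subset.

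An element $\xi\in\Sym(A_+)\otimes\cR_{[n]}$ defines an equivariant map $X\to E^{\otimes n}$: send $p_b$ to the trace of multiplication by $b(v_1,v_2,v_3)$, and $\prod_ib_i(x_i)$ to $b_1(v)\otimes\dots\otimes b_n(v)$. For the product algebra, $v_1,v_2,v_3$ are the coordinate vectors of four points $y_1,\dots,y_4\in\C^3$. The entries of the resulting tensor are the values $\xi(y;y_{j_1},\dots,y_{j_n})$. Hence $\xi\in L([n])$ if and only if this map vanishes on the scheme $X$.

\emph{Step 2: diagrams.}
A \emph{diagram} is a finite directed graph with the following vertices. There are $n$ labelled terminals, each with one incoming and no outgoing edge. Every other vertex has one outgoing edge, and is either of type $\beta$, with two ordered incoming edges, or of type $e$, $v_1$, $v_2$ or $v_3$, with none. Contracting tensors along the edges turns a diagram into an equivariant polynomial map $Y\to E^{\otimes n}$.

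Once the vertices are fixed, a diagram is a bijection between $N$ tails and $N$ heads. The map $\C[S_N]\to\End_{\GL(E)}(E^{\otimes N})$ is surjective, and its kernel is the ideal generated by the antisymmetrizer on five letters \cite{Pr}. We pass to coinvariants under permutations of vertices of the same type, and use that $\GL(E)$ is reductive. This gives two statements.
\begin{itemize}
\item[(a)] Diagrams span the equivariant maps $Y\to E^{\otimes n}$. The linear relations among them are spanned by the \emph{alternating sums}, obtained by choosing five edges of a diagram and permuting their heads in all ways, with signs.
\item[(b)] The equivariant maps vanishing on $X$ are spanned by differences of two diagrams related by one application of commutativity, associativity or the unit law. Here a loop without vertices counts as the scalar $4$.
\end{itemize}

Every connected component of a diagram either is a tree directed towards a terminal $i$, or contains exactly one directed cycle. Let $b$ be the product of the variables $t_r$ over the vertices $v_r$ of the component. Assign to the component the factor $b(x_i)$ in the first case and $p_b$ in the second. Multiplying these factors defines a surjective linear map $\pi$ from the span of the diagrams to $\Sym(A_+)\otimes\cR_{[n]}$. A diagram and its image under $\pi$ define the same map on $X$, and $\pi$ kills the differences in (b).

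Given $\xi\in L([n])$, lift it along $\pi$. By Step 1 the lift vanishes on $X$. By (b) and (a) it is a linear combination of such differences and of alternating sums. Hence $L([n])$ is spanned by the images under $\pi$ of alternating sums.

\emph{Step 3: counting terminals.}
Consider one alternating sum and delete its five edges. Let $S$ be the set of terminals that are now in the same component as one of the five heads. A component contains at most one terminal, so $|S|\leq5$.

The component of a terminal $i\notin S$ contains none of the five heads. It contains none of the five tails either, since $i$ is its only vertex without an outgoing edge. So it is the same tree in all terms of the sum. Removing these trees leaves an alternating sum with terminal set $S$, whose image $\xi'$ under $\pi$ lies in $L(S)$ by Step 1. The image of the original sum is $\xi'\prod_{i\notin S}b_i(x_i)$ for some monomials $b_i$, as required.
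\end{proof}

\begin{thm}\label{thm:five}
If $\lambda$ is a hook with $\len(\lambda)\leq5$, then $I_\lambda$ is radical for every $m$.
\end{thm}
\begin{proof}
By Lemma~\ref{lem:hook}, Corollary~\ref{cor:four} and Lemma~\ref{lem:reduce} with $j=4$, it suffices to prove $N_5=J_5$ for $m=3$.

Corollary~\ref{cor:four} allows us to apply Corollary~\ref{cor:step} for $r=1,2,3,4$ in turn. Using Lemmas~\ref{lem:Pplane}, \ref{lem:P23} and~\ref{lem:P4}, we obtain
\begin{align*}
H^q_n(Q_1)&=0\quad(q\geq2),& H^q_n(Q_2)&=0\quad(q\geq3),\\
H^{n-2}_n(Q_3)&=0\quad(n\geq6),& H^{n-1}_n(Q_4)&=0\quad(n\geq6).
\end{align*}
Lemmas~\ref{lem:criterion} and~\ref{lem:fivepoints} complete the proof.
\end{proof}

\section{Non-radicality}\label{sec:nonrad}

\subsection{Six points in three-space}

\begin{prop}\label{prop:six}
Suppose that $\lambda$ has rows $i_1<\dots<i_6$ with $\lambda_{i_3}=\lambda_{i_4}$ and $\lambda_{i_5}=\lambda_{i_6}$. Then $I_\lambda$ is not radical for any $m\geq3$. In particular, this holds for every hook of length at least six.
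\end{prop}
\begin{proof}
By (F3) we may take $m=3$. Fix a tableau $T$ of shape $\lambda$, and call the entries in rows $i_1,\dots,i_6$ \emph{special}. Let $h_j$ be the number of special entries in column $j$. They lie in rows $i_1,\dots,i_{h_j}$. We have $h_1=6$, and the hypothesis gives $h_j\in\{0,1,2,4,6\}$ for all $j$.

\emph{An element of the radical.}
Let $g_1=f$ be the polynomial \eqref{eq:f}. It vanishes whenever two of the six points coincide, since every pair of indices occurs in one of its brackets. For $j\geq2$, let $g_j$ be a nonzero homogeneous alternant of least degree on $[h_j]$, with $g_j=1$ if $h_j\leq1$.

Evaluate each $g_j$ at the points indexed by the special entries of column $j$, from top to bottom. Let $F$ be the product of the resulting polynomials and of all differences $x_{1,s}-x_{1,s'}$, where $s<s'$ lie in one column of $T$ and are not both special. By (F2), $F\in\rad(I_\lambda)$. Suppose that $F\in I_\lambda$.

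\emph{Specialization to six points.}
Define $\varphi:\cR_{[n]}\to\cR_{[6]}$ by substituting $x_b$ for every point indexed by an entry of row $i_b$, and the constant $(i,0,0)$ for every point indexed by an entry of any other row $i$.

Consider a product of alternants over the columns of a tableau $T'$ of shape $\lambda$. It is killed by $\varphi$ unless each column of $T'$ meets each row of $T$ at most once. In that case column $j$ of $T'$ meets exactly the rows $1,\dots,\lambda'_j$ of $T$, where $\lambda'$ is the conjugate partition. This is because there is only one $0$--$1$ matrix with row sums $\lambda$ and column sums $\lambda'$. By (F1) and Laplace expansion,
\[
\varphi(I_\lambda)\subseteq\mathfrak J:=\prod_{j\geq1}J_{[h_j]} .
\]
On the other hand, $\varphi(F)$ is the product of $g:=\prod_jg_j$ with a polynomial that does not vanish at the origin. Since $\mathfrak J$ and $g$ are homogeneous, $g\in\mathfrak J$.

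\emph{Parity.}
Let $\Gamma=\langle(1\,2),(3\,4),(5\,6)\rangle$, and let $\chi$ be the character that equals $-1$ on all three generators. The polynomial $f$ has degree $9$. It is $\Gamma$-invariant, since each generator changes the sign of exactly two brackets.

The ideal $J_{[6]}$ is generated by alternants of six distinct monomials. These transform by $\chi$ and have degree at least $0+1+1+1+2+2=7$. For $j\geq2$ we have $h_j\notin\{3,5\}$, so $J_{[h_j]}$ is generated by homogeneous polynomials of degree at least $\deg g_j$ that transform by the same character as $g_j$.

Thus $\mathfrak J$ has homogeneous generators $G_\alpha$ of degree at least $\deg g-2$, each transforming by $\chi$ times the character of $g$. Write $g=\sum_\alpha b_\alpha G_\alpha$ and project to the character of $g$. We may then assume that every $b_\alpha$ transforms by $\chi$. Such a polynomial is odd in each of $x_1-x_2$, $x_3-x_4$ and $x_5-x_6$, so all its terms have degree at least $3$. All terms of $\sum_\alpha b_\alpha G_\alpha$ therefore have degree greater than $\deg g$, a contradiction.
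\end{proof}

Together with Theorems~\ref{thm:plane} and~\ref{thm:five}, this proves Theorem~\ref{A}.

\subsection{Non-hook partitions}
The next statement is an explicit case of the content criterion \cite[Proposition~5.29]{ERV}. We prove it directly.

\begin{prop}\label{prop:mult}
Let $1\leq c<\lambda_2$. If $A$ has a monomial ideal of colength $\lambda'_{c+1}-1$ with at least $e_c(\lambda)+2$ minimal generators, then $I_\lambda$ is not radical.
\end{prop}
\begin{proof}
Put $q=\lambda'_{c+1}\geq2$ and $p=\lambda'_c=q+e_c(\lambda)$. Moving one box from row $q$ to row $p+1$ gives a partition $\mu\triangleleft\lambda$.

Let $\mathfrak b$ be the given ideal. Give a monomial $u\in A$ the weight $\deg u$ if $u\notin\mathfrak b$, the weight $q-1$ if $u$ is a minimal generator of $\mathfrak b$, and the weight $q-1+\deg u$ otherwise. Monomials outside $\mathfrak b$ have degree at most $q-2$, so passing to a proper multiple strictly increases the weight. List the monomials as $u_1,u_2,\dots$ with weights $w_1\leq w_2\leq\cdots$. By hypothesis $w_q=w_{p+1}$, and hence
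\[
w:=\sum_i\lambda_iw_i=\sum_i\mu_iw_i .
\]
Define the weight of a monomial of $A^{\otimes n}$ as the sum of the weights of its factors. This is invariant under $S_n$, and it increases strictly under multiplication by a variable. By (F1), all terms of a $\lambda$-isotypic polynomial have weight at least $w$. So the weight $w$ part of any element of $I_\lambda$ is $\lambda$-isotypic.

Now take the product $\prod_C\Delta_C(u_1,\dots,u_{|C|})$ over the columns of a tableau of shape $\mu$. It is nonzero and $\mu$-isotypic, and all its terms have weight $w$. So it is not in $I_\lambda$, but it lies in $\rad(I_\lambda)$ by (F2).
\end{proof}

\begin{corollary}\label{cor:mult}
Let $1\leq c<\lambda_2$. Then $m(\lambda)\leq e_c(\lambda)+2$. If $\lambda'_{c+1}>\binom{e_c(\lambda)+2}{2}$, then $m(\lambda)=2$.
\end{corollary}
\begin{proof}
The ideal $\langle t_1^d,t_2,\dots,t_m\rangle$ has colength $d$ and $m$ minimal generators. For $m=2$, $g\geq2$ and $d\geq\binom g2$, extend the longest row of the staircase of $\langle t_1,t_2\rangle^{g-1}$. This gives a monomial ideal of colength $d$ with $g$ minimal generators.
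\end{proof}

\begin{thm}\label{thm:nonhook}
If $\lambda$ is not a hook and $m(\lambda)>3$, then $\lambda=(a,2^u,1^v)$ with $u\in\{1,2\}$ and $v\in\{2,3\}$, and $m(\lambda)\leq v+2$.
\end{thm}
\begin{proof}
By Corollary~\ref{cor:mult}, $e_c(\lambda)\geq2$ for all $1\leq c<\lambda_2$. If $\lambda_2\geq3$, then Proposition~\ref{prop:six} applies to the first two rows, two rows of length $2$ and two rows of length $1$, a contradiction. So $\lambda=(a,2^u,1^v)$ with $u\geq1$ and $v\geq2$.

If $u\geq3$, Proposition~\ref{prop:six} applies to the first four rows and two rows of length $1$. If $v\geq4$, it applies to the first two rows and four rows of length $1$. Hence $u\leq2$ and $v\leq3$. The last claim is Corollary~\ref{cor:mult} with $c=1$.
\end{proof}

This proves Theorem~\ref{B}, and Theorem~\ref{C} follows from Theorems~\ref{A} and~\ref{B}.

\subsection{Summary}
Table~\ref{tab} collects the results. Its first two rows settle all open hook entries of \cite[Table~1]{ERV}.

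\begin{table}[ht]
\centering
\begin{tabular}{@{}lcl@{}}
\toprule
$\lambda$ & $m(\lambda)$ & Reference\\
\midrule
hook, $\len(\lambda)\leq5$ & $\infty$ & Theorem~\ref{thm:five}\\
hook, $\len(\lambda)\geq6$ & $3$ & Theorem~\ref{thm:plane}, Proposition~\ref{prop:six}\\
\midrule
$\lambda'_{c+1}>\binom{e_c(\lambda)+2}{2}$ for some $1\leq c<\lambda_2$ & $2$ & Corollary~\ref{cor:mult}\\
$(a,2,1,1)$, $(a,2,2,1,1)$ & $\leq4$ & Theorem~\ref{thm:nonhook}\\
$(a,2,1,1,1)$, $(a,2,2,1,1,1)$ & $\leq5$ & Theorem~\ref{thm:nonhook}\\
all other non-hooks & $2$ or $3$ & Theorem~\ref{thm:nonhook}\\
\bottomrule
\end{tabular}
\caption{The radicality threshold.}\label{tab}
\end{table}

\section{Open questions}\label{sec:open}

\subsubsection*{The four families}
Are the ideals of the four families in Theorem~\ref{B} radical for $m=3$, and those of the last two for $m=4$? An answer would complete the classification for all $m\geq3$. It would also decide whether the constant $5$ in Theorem~\ref{C} can be lowered.

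\subsubsection*{Non-hooks in two sets of variables}
For which non-hook partitions is $I_\lambda\subseteq\cR_{2,n}$ radical? The computations in \cite{ERV} show that $(2,2,1)$ and $(3,2,1)$ have this property, and Corollary~\ref{cor:mult} gives a necessary condition.

\subsubsection*{Generators of the radical}
For $m\geq3$, is $\rad(I_{(1^6)})$ generated by the alternants together with the images of $f$ under $S_6$ and under polynomial maps $\C^m\to\C^3$?

\begin{thebibliography}{99}
\bibitem{AP} D.~Agostini and J.~Park, \emph{Determinantal ideals of secant varieties}, arXiv:2510.01895.
\bibitem{Br} J.~Brian\c con, \emph{Description de $\Hilb^n\C\{x,y\}$}, Invent. Math. \textbf{41} (1977), 45--89.
\bibitem{CLPS} D.~Choi, J.~Lacini, J.~Park and J.~Sheridan, \emph{Singularities and syzygies of secant varieties of smooth projective varieties}, preprint, 2025.
\bibitem{CE} T.~Church and J.~S.~Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. \textbf{21} (2017), 2373--2418.
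\bibitem{Er} E.~Ercan, \emph{Counterexamples to Haiman's conjectures in every dimension greater than two}, arXiv:2611.41207.
\bibitem{ERV} A.~Escofet, C.~Riener and H.~Verdure, \emph{Diagonal Specht ideals and their varieties}, arXiv:2610.07955.
\bibitem{F} W.~Fulton, \emph{Young Tableaux}, Cambridge University Press, 1997.
\bibitem{H1} M.~Haiman, \emph{Hilbert schemes, polygraphs and the Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14} (2001), 941--1006.
\bibitem{H2} M.~Haiman, \emph{Vanishing theorems and character formulas for the Hilbert scheme of points in the plane}, Invent. Math. \textbf{149} (2002), 371--407.
\bibitem{HMS} J.~D.~Hauenstein, L.~Manivel and B.~Szendr\H{o}i, \emph{On the equations defining some Hilbert schemes}, arXiv:2103.16363.
\bibitem{K} S.~Katz, \emph{The desingularization of $\Hilb^4\mathbb P^3$ and its Betti numbers}, in: Zero-dimensional schemes (Ravello, 1992), de Gruyter, 1994, 231--242.
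\bibitem{MOY} S.~Murai, H.~Ohsugi and K.~Yanagawa, \emph{A note on the reducedness and Gr\"obner bases of Specht ideals}, Comm. Algebra \textbf{50} (2022), 5430--5434.
\bibitem{Pr} C.~Procesi, \emph{Lie Groups: An Approach through Invariants and Representations}, Springer, 2007.
\bibitem{W} J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.
\end{thebibliography}

\end{document}
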